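# Dynamical phase coexistence survives hardware noise in the monitored quantum Floquet-East model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurement records of the Floquet-East circuit on a superconducting processor contain large inactive space-time regions. These have been attributed to a nearby dynamical first-order phase transition, but it has been open whether the noisy circuit has such a transition at all. We prove that it does, for every gate angle $0<\omega<\pi/2$, every nonzero measurement strength $\gamma$, and any sufficiently weak, homogeneous, local noise. For bit flips with probability $p$, the activity jumps at the counting field $s_c=4p/\sin^2\gamma+O(p^2)$. We also prove that the free energy of an inactive cluster of any size is an area term with coefficient $2p+O(p^2)$, plus a perimeter term bounded above and below uniformly in the noise.

**Introduction.—** In kinetically constrained models such as the East model [1], a spin can move only next to an excitation. Their trajectories show coexistence of an active and an inactive phase [2]. As a consequence, large inactive regions cost a free energy proportional to their perimeter, in analogy with the hydrophobic effect [3].

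Cech, Lesanovsky and Carollo recently observed this behavior in a monitored Floquet-East circuit on a quantum processor [4]. They fitted an area and a perimeter contribution to the data, modeled the noise by bit flips, and interpreted the result as proximity to a first-order transition. Their analytical calculation covers the noise-free deterministic point.

The other exact results for this circuit concern classical dynamics with perfect constraints [5–7], and the quantum regime has been studied numerically [7]. For classical models with softened constraints, simulations, a duality and mean-field theory indicate that the transition moves to a positive counting field [8,9]. The usual proof of the transition [2] uses an exactly absorbing state, which bit flips remove. It then shows a rapid crossover, but no singularity.

In this work, we prove that the singularity survives in the noisy quantum circuit, locate it, and derive the area–perimeter law. Neither $\omega$ nor $\gamma$ is treated as a small parameter. The proofs are given in the Supplemental Material (SM).

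**The model.—** We consider a ring of $L$ qubits whose even sites are monitored. As in Ref. [4], the gates and Kraus operators are

$$u_{j-1,j}=e^{-i\omega n_{j-1}\sigma^x_j},\qquad K_0=\mathbb 1+(\cos\gamma-1)n,\qquad K_1=-i\sin\gamma\; n,$$

with $n=|1\rangle\langle1|$. Throughout, $0<\omega<\pi/2$ and $0<\gamma\le\pi/2$. A time step consists of two layers of two-qubit maps, which we call bricks:

$$\mathcal G^k[\rho]=K_k u\rho u^\dagger K_k^\dagger\ \text{ on bonds }(2i-1,2i),\qquad \mathcal B[\rho]=u\rho u^\dagger\ \text{ on bonds }(2i,2i+1). \tag{1}$$

Here $K_k$ acts on site $2i$, and the outcome $k$ is recorded. We write $\mathcal G=\mathcal G^0+\mathcal G^1$.

Noise replaces these bricks by an arbitrary two-qubit instrument $\{\tilde{\mathcal G}^0,\tilde{\mathcal G}^1\}$ with sum $\tilde{\mathcal G}$, and an arbitrary channel $\tilde{\mathcal B}$. They are the same at all positions and times. The noise strength $\epsilon$ is the largest of the three deviations from Eq. (1), in the norm induced by the Hilbert–Schmidt product. This includes coherent errors, amplitude damping, dephasing and readout errors. The rate at which the noise excites the vacuum, per ancilla and step, is

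$$\nu=2-\langle00|\,(\tilde{\mathcal G}+\tilde{\mathcal B})\big[|00\rangle\langle00|\big]\,|00\rangle .$$

In the bit-flip model of Ref. [4], each qubit is flipped with probability $p$ once per step, so that $\epsilon=O(p)$ and $\nu=2p-p^2$. We allow the flips to follow either layer, which covers both orderings of the brickwork.

The system starts in the fully mixed state. The activity $A$ is the number of outcomes 1 during $T$ steps, and

$$\mathcal Z_{L,T}(s)=\langle e^{-sA}\rangle,\qquad \theta(s)=\lim \frac{2}{LT}\log\mathcal Z_{L,T}(s). \tag{2}$$

The limit is $T\to\infty$ with $T/L\to0$. The activity density in the biased ensemble is $-\theta'(s)$.

**The dynamical phase transition.—** Our first result is the following.

**Theorem 1.** *For each $\omega$ and $\gamma$ there are $s_0,\epsilon_0>0$ such that, for any noise with $\epsilon\le\epsilon_0$, the limit $\theta(s)$ exists for $s\ge-s_0$. It is analytic on $(-s_0,\infty)$ except at a single point $s_c\ge0$, where*

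$$s_c=\frac{2\nu}{\sin^2\gamma}+O(\epsilon^2),\qquad -\theta'(s_c^-)=\frac{\sin^2\gamma}{2}+O(\epsilon),\qquad -\theta'(s_c^+)=O(\epsilon). \tag{3}$$

*If the vacuum remains stationary and never produces the outcome 1, then $s_c=0$ exactly. For bit flips with $p>0$, the limit in Eq. (2) may be taken along any sequence $L,T\to\infty$.*

Bit flips therefore move the transition to $s_c=4p/\sin^2\gamma+O(p^2)$, while weak amplitude damping and dephasing leave it at $s=0$. Equation (3) is a rigorous version of the estimate "escape rate divided by activity difference" discussed for the classical model in Ref. [9].

The proof has two parts. We first show that monitoring half of the qubits makes the ideal circuit relax locally. This combines the classical East spectral gap [10] with the idea behind the detectability lemma [11]. We then turn this relaxation into a cost for space-time interfaces and apply Pirogov–Sinai theory [12].

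Related expansions exist for quantum Hamiltonians and for tensor networks near a classical fixed point [13]. Here the circuit is not close to a classical one, the two reference states are not orthogonal, and one of the two domain walls costs nothing.

**Area and perimeter costs of inactive clusters.—** Let $p_{\ell\times\tau}$ be the probability that $\ell$ adjacent ancillas return 0 for $\tau$ consecutive steps, in the limit $L\to\infty$. Its free energy is $F_{\ell\times\tau}=-\log p_{\ell\times\tau}$.

**Theorem 2.** *For each $\omega$ and $\gamma$ there are $p_0,c,C>0$ such that, for bit flips with $0\le p\le p_0$ and all $\ell,\tau\ge1$,*

$$c\,(\ell+\tau)\;\le\;F_{\ell\times\tau}-\alpha\,\ell\tau\;\le\;C\,(\ell+\tau),\qquad \alpha=-\theta(\infty)=2p+O(p^2). \tag{4}$$

The perimeter term thus stays positive in the presence of noise. It dominates up to a linear size of order $1/p$, beyond which the area law returns. To leading order, $\alpha$ depends on neither $\omega$ nor $\gamma$. Equations (3) and (4) also give

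$$s_c=\frac{2\alpha}{\sin^2\gamma}+O(p^2).$$

The area coefficient, which is accessible in unbiased records, therefore measures the distance to the transition.

**Discussion and outlook.—** We have shown that the nearby transition invoked in Ref. [4] is a true singularity of the weakly noisy quantum circuit, and that it is the only one at $s\ge0$.

The results have limits. The thresholds $\epsilon_0$ and $p_0$ are not explicit, and we do not claim that they reach the experimental value $p\approx0.05$. The deterministic point $\omega=\pi/2$ is not covered, because our relaxation estimate fails there. We also assume homogeneous noise without memory. Whether the coexistence line ends in a critical point, as found numerically in the classical model [9], is left open.

**References**

[1] J. Jäckle and S. Eisinger, Z. Phys. B 84, 115 (1991).

[2] J. P. Garrahan et al., Phys. Rev. Lett. 98, 195702 (2007).

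[3] S. Katira, J. P. Garrahan and K. K. Mandadapu, Phys. Rev. Lett. 120, 260602 (2018).

[4] M. Cech, I. Lesanovsky and F. Carollo, arXiv:2608.19335.

[5] K. Klobas, C. De Fazio and J. P. Garrahan, arXiv:2305.07423.

[6] C. De Fazio, J. P. Garrahan and K. Klobas, arXiv:2406.17464.

[7] M. Cech, J. du Buisson, C. De Fazio, F. Carollo and I. Lesanovsky, arXiv:2603.18227.

[8] Y. S. Elmatad, R. L. Jack, D. Chandler and J. P. Garrahan, PNAS 107, 12793 (2010).

[9] Y. S. Elmatad and R. L. Jack, arXiv:1210.1614.

[10] D. Aldous and P. Diaconis, arXiv:math/0110023; N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, arXiv:math/0610106, Theorem 6.1.

[11] D. Aharonov, I. Arad, Z. Landau and U. Vazirani, arXiv:0811.3412; A. Anshu, I. Arad and T. Vidick, arXiv:1602.01210.

[12] M. Zahradník, Commun. Math. Phys. 93, 559 (1984); C. Borgs and J. Z. Imbrie, ibid. 123, 305 (1989).

[13] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. 181, 409 (1996); D. A. Yarotsky, arXiv:math-ph/0412040; T. Kennedy and S. Rychkov, arXiv:2210.06669.

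[14] R. Kotecký and D. Preiss, Commun. Math. Phys. 103, 491 (1986); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Chs. 5 and 7.

---

# SUPPLEMENTAL MATERIAL

We regard operators as vectors with the Hilbert–Schmidt norm $\|\cdot\|$. The two reference unit vectors are

$$\mathsf a=\mathbb 1/\sqrt2,\qquad \mathsf z=|0\rangle\langle0|,\qquad \langle\mathsf a|\mathsf z\rangle=2^{-1/2}.$$

For $q\in\{\mathsf a,\mathsf z\}$, the other one is $\bar q$, and $P^q_I$ projects onto $q^{\otimes I}$. We also set $P^1[\rho]=n\rho n$.

The brick $\mathcal G$ is a gate followed by the dephasing $\mathcal D$, which multiplies off-diagonal entries of the monitored qubit by $\cos\gamma$. The bricks $\mathcal G$ and $\mathcal B$ are contractions. They and their adjoints fix $\mathsf{aa}$, $\mathsf{zz}$ and $\mathsf{za}$. Light cones grow by at most two sites per step on each side.

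Constants $c,C>0$ may depend on $\omega$ and $\gamma$ unless they are called absolute.

## I. Relaxation of the noise-free circuit

In this section, we first show that the loss of norm during three steps controls all local commutators. We then deduce exponential contraction inside a cone.

### A. Norm loss and commutators

Between the layers we allow up to three *extra maps* per site and step. These are self-adjoint single-site maps with spectrum in $[0,1]$. Examples are $P^{\mathsf a}$, $P^{\mathsf z}$, bit flips with $p\le1/2$, and the first factor in

$$\mathcal G_s:=\mathcal G^0+e^{-s}\mathcal G^1=\big[1-(1-e^{-s})\sin^2\!\gamma\,P^1\big]\,\mathcal G,\qquad 0\le s\le\infty. \tag{S1}$$

**Lemma 1.** *There is an absolute even constant $R$ with the following property. Let a three-step circuit of ideal bricks and extra maps contain all bricks within distance $R$ of an interval $I$. If it maps $\rho_{\rm in}$ to $\rho$, then*

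$$\sum_{j\in I}\Big(\|[n_j,\rho]\|^2+\|[n_{j-1}\sigma^x_j,\rho]\|^2\Big)\le C\Delta,\qquad \Delta=\|\rho_{\rm in}\|^2-\|\rho\|^2 .$$

*Proof.* Apply the dephasings and extra maps one at a time, and let $\delta_\mu^2$ be the loss of squared norm in the $\mu$th one. Then $\sum_\mu\delta_\mu^2=\Delta$. Since $(1-y)^2\le1-y^2$ on $[0,1]$, the $\mu$th map changes the evolving operator by at most $\delta_\mu$.

Call a local operator $O$ *pinned* at some stage if its commutator with the evolving operator has norm at most $C\sum\delta_\mu$. The sum runs over earlier maps within a bounded distance of $O$. Four rules hold.

1. Linear combinations and products of pinned operators are pinned, by the Leibniz rule.
2. A unitary layer $U$ turns a pinned $O$ into a pinned $UOU^\dagger$.
3. Dephasings and extra maps keep $O$ pinned. Outside its support, they commute with $[O,\cdot\,]$ and contract. Inside, they change the commutator by at most $2\|O\|_\infty\delta_\mu$.
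4. After the dephasing of an even site $e$, the operator $n_e$ is pinned, since the commutator has norm $\delta_\mu\cot\gamma$.

For $u=u_{j-1,j}$ we have

$$[n_j,un_ju^\dagger]=\tfrac i2\sin(2\omega)\,n_{j-1}\sigma_j^x,\qquad (n_{j-1}\sigma^x_j)^2=n_{j-1}, \tag{S2}$$

and $u$ is a polynomial in $n_{j-1}\sigma^x_j$. Because $\sin2\omega\neq0$, pinning $n_j$ and $un_ju^\dagger$ also pins $n_{j-1}\sigma_j^x$, $n_{j-1}$ and $u$.

Each $n_e$ is pinned after every $\mathcal G$ layer and commutes with the gates of the $\mathcal B$ layer. After the second and third $\mathcal G$ layers, both $n_e$ and $u_{e-1,e}n_eu_{e-1,e}^\dagger$ are therefore pinned. So are $n_{e-1}\sigma^x_e$, $n_{e-1}$ and $u_{e-1,e}$.

For an odd site $o$, transport $n_o$ from the end of the second $\mathcal G$ layer to the end of the third. This pins $u_{o-1,o}n_ou_{o-1,o}^\dagger$, conjugated by two gates of the third $\mathcal G$ layer. These gates are pinned, so rule 1 removes the conjugation. Equation (S2) then pins $n_{o-1}\sigma^x_o$.

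All $n_j$ and $n_{j-1}\sigma^x_j$ are now pinned. They remain so after the last $\mathcal B$ layer, whose gates are polynomials in them. Squaring and summing over $j$ counts each $\delta_\mu^2$ a bounded number of times. ∎

### B. Contraction inside a cone

We use the Poincaré inequality of the classical East model [10]. There is an absolute $C_E$ such that, for every $N$ and every $g:\{0,1\}^N\to\mathbb C$ with mean $\bar g$,

$$\sum_x|g(x)-\bar g|^2\le C_E\sum_x\sum_{j=1}^N x_{j-1}|g(x^j)-g(x)|^2 . \tag{S3}$$

Here $x_0=1$, and $x^j$ is $x$ with bit $j$ flipped.

Let $\mathcal K^{(3)}_I$ be the three-step backward light cone of the $R$-neighborhood of $I$. It acts inside the $(R+6)$-neighborhood $I^+$. For a slab of $M$ steps, with $M$ a multiple of 3, define the *cone*

$$\mathcal K_I=\mathcal K^{(3)}_I\mathcal K^{(3)}_{I^+}\mathcal K^{(3)}_{I^{++}}\cdots\qquad(M/3\text{ factors}).$$

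It can be applied before the rest of the slab, and that rest does not touch $I$.

**Lemma 2.** *There is $\lambda<1$, independent of $I$ and $M$, for which the following hold.*

*(a) For ideal bricks, and $I$ split into a left part $I_1$ and a right part $I_2$,*
$$\|(1-P^{\mathsf z}_{I_1})(1-P^{\mathsf a}_{I_2})\mathcal K_I\|\le\lambda^M .$$

*(b) Replace every $\mathcal G$ by $\mathcal G_s$ with $s\ge s_*>0$, and allow extra maps $P^{\mathsf z}$. If $I$ ends on an even site, then $\|(1-P_I^{\mathsf z})\mathcal K_I\|\le\lambda^M$. Here $\lambda$ also depends on $s_*$.*

*(c) Suppose that every step ends with $P^{\mathsf a}$ on the first site of $I$, and uses $\mathcal G^0$ at a fixed even site of $I$. Then $\|\mathcal K_I\|\le\lambda^M$, with any further extra maps.*

*Proof.* Let $\rho$ be the output of $\mathcal K_I^{(3)}$. Expanding in an orthonormal operator basis outside $I$, we may treat $\rho$ as a matrix on $I$, with diagonal $g(x)=\rho_{xx}$. Its off-diagonal part has squared norm at most $\sum_j\|[n_j,\rho]\|^2$. Keeping only the $(x,x^j)$ entries of the other commutator gives

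$$\|[n_{j-1}\sigma^x_j,\rho]\|^2\ge\sum_xx_{j-1}|g(x^j)-g(x)|^2 .$$

In each case we find a projector $Q_I$ with $\|Q_I\rho\|^2\le C\Delta$.

(a) The wall states $\mathsf z^{\otimes k}\otimes\mathsf a^{\otimes(|I|-k)}$, $0\le k\le|I|$, span the diagonal operators that depend only on the position of the leftmost excitation. Let $Q_I$ project onto their orthogonal complement. Lemma 1, with Eq. (S3) applied separately for each position, gives $\|Q_I\rho\|^2\le C\Delta$. The projector in the statement annihilates all wall states, so it is bounded by $Q_I$.

(b) The prefactor in Eq. (S1) has an eigenvalue $y<1$ on the range of $P^1_e$. Just after it acts, $\|P^1_e\rho\|^2\le\delta_\mu^2/(1-y^2)$. The $\mathcal B$ layer commutes with $P^1_e$, and later maps are treated as in rule 3. Hence

$$\sum_{e\in I}\|P_e^1\rho\|^2\le C\Delta. \tag{S4}$$

By (a), $\rho$ is within $C\sqrt\Delta$ of a combination of wall states. For each position of the leftmost excitation, at least half of the strings have an excited even site. Equation (S4) therefore bounds the squared norm of the non-vacuum part of this combination by $C\Delta$. We take $Q_I=1-P_I^{\mathsf z}$.

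(c) Now $\rho$ commutes with $\sigma^x$ on the first site. Equation (S3) on all of $I$ gives $\|(1-P^{\mathsf a}_I)\rho\|^2\le C\Delta$. Equation (S4) holds for the site carrying $\mathcal G^0$, and $\|P^1\mathsf a\|^2=1/2$. Hence $\|\rho\|^2\le C\Delta$, and we take $Q_I=1$.

Since $\Delta\le\|\rho_{\rm in}\|^2-\|Q_I\rho\|^2$, all three cases give

$$\|Q_I\mathcal K_I^{(3)}\|^2\le C/(1+C).$$

In (a) the bricks fix every wall state, and in (b) they fix the vacuum. Thus $Q_I\mathcal K_I^{(3)}=Q_I\mathcal K_I^{(3)}Q_{I^+}$, and the bound iterates. In (c), each factor of $\mathcal K_I$ contains $\mathcal K_I^{(3)}$ and obeys the bound separately. ∎

## II. Contour representation of the noisy circuit

We now rewrite the circuit as a gas of contours on a coarse-grained lattice and bound their weights. We then give a simpler version for large counting fields.

### A. Cells and contours

Take $M$ to be a large multiple of 6. Divide the chain into blocks of $b=(R+12)M$ sites, each ending on an even site, and divide time into slabs of $M$ steps. A *cell* is one block during one slab. It contains $bM$ bricks, each assigned to the block of its left site. Distances and connectivity of cells refer to the maximum norm on $\mathbb Z^2$.

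Write the bricks as $\mathcal G+V_1$ and $\mathcal B+V_2$. Here $V=(V_1,V_2)$ is any pair of complex matrices with $\|V\|=\max_i\|V_i\|\le2r$. Expanding in $V$, we call a cell *perturbed* in the terms where it contains at least one factor $V_i$. At the top of each cell, we insert

$$1=P^{\mathsf a}+P^{\mathsf z}+P^{*},\qquad P^*:=1-P^{\mathsf a}-P^{\mathsf z},$$

which gives the cell a label $\mathsf a$, $\mathsf z$ or $*$. The operator $P^*$ is not a projector, but $\|P^*\|\le1$ and $\|P^*P^q\|=\|P^{\bar q}P^q\|=2^{-b/2}$.

A cell is in state $q$ if it is unperturbed and has label $q$. It is *correct* if its $3\times3$ neighborhood is entirely in one such state. A configuration that equals $q$ outside a finite set has as its weight the value of the resulting tensor network between boundary vectors $q$.

A *contour* $Y$ is a connected component of incorrect cells, together with their states, and $|Y|$ is its number of cells. As usual [14], each component of its complement borders on a single state $q$. Filling in these states gives a configuration whose only contour is $Y$, and we call its weight $w(Y)$.

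We call $Y$ a $q$-contour if its exterior has state $q$. Its interior is $\mathrm{Int}\,Y=\mathrm{Int}_{\mathsf a}Y\cup\mathrm{Int}_{\mathsf z}Y$. With $\partial$ denoting the inner boundary, $|\mathrm{Int}\,Y|\le|Y|^2$ and $|\partial\,\mathrm{Int}\,Y|\le8|Y|$.

The weight of a configuration is the product of the weights of its contours. To see this, note that each $P^q$ has rank one and cuts all time lines of its block. In a correct cell, the backward light cone of the two central sites lies inside the block and acts trivially on the input $q$. Removing it cuts the cell along its vertical midline. The piece between the midlines of two adjacent correct cells has value 1. Every other piece belongs to a single contour.

### B. The Peierls bound

**Lemma 3.** *For every $\kappa$ and all sufficiently large $M$, there is $r>0$ such that $|w(Y)|\le e^{-\kappa|Y|}$ for all $Y$ and all $\|V\|\le2r$.*

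*Proof.* In the configuration of $Y$, we distinguish three kinds of *defects*:

1. A perturbed cell.
2. A vertical pair of cells with labels $\mathsf a$ and $\mathsf z$, in either order. We assign it to the slab of the upper cell.
3. A horizontal pair whose left label is not $\mathsf z$ and whose right label is not $\mathsf a$.

Order the labels as $\mathsf z<*<\mathsf a$. The neighborhood of any incorrect cell contains a defect or a horizontal ascent. Ascents, such as the wall with the vacuum on its left, need not be costly. However, every row begins and ends with the same label, so it has at most twice as many ascents as descents. Every descent is a defect of kind 3. There are therefore at least $|Y|/27$ defects.

Select all perturbed cells. In each slab, also select a maximal family of other defects at distance at least five from each other and from the perturbed cells. This selects at least $|Y|/C_0$ defects, with $C_0$ absolute.

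We bound $w(Y)$ by the product of the norms of its slabs. Each perturbed cell contributes a factor $(1+2r)^{bM}-1$, after which all its bricks can be treated as contractions.

For a selected defect of kind 2, the light cone of the central $b/2$ sites lies inside the block and acts trivially on the input $q$. The overlap with the output $\bar q$ gives a factor $2^{-b/4}$.

For kind 3, let $O$ be the product of the two inserted operators. Then

$$\|O-O\,[(1-P^{\mathsf z})\otimes(1-P^{\mathsf a})]\|\le2^{1-b/2}.$$

Moving $O$ past the rest of the slab and using Lemma 2(a) gives $\|O\mathcal K_I\|\le\lambda^M+2^{1-b/2}$.

The selected cones are unperturbed and act on disjoint sites, so their factors multiply. Thus

$$|w(Y)|\le\max\big\{(1+2r)^{bM}-1,\ 2^{-b/4},\ \lambda^M+2^{1-b/2}\big\}^{|Y|/C_0}.$$

We choose $M$ large and then $r$ small. ∎

### C. Cluster expansion

We use the following standard result [14]. Consider a gas of contours at mutual distance greater than 1, with complex weights bounded by $e^{-(\kappa-40)|Y|}$. The number of contours of size $k$ through a given cell is at most exponential in $k$. For a large absolute $\kappa$, which we now fix, the partition function $\Omega$ is nonzero and

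$$\log\Omega=\sum_X\Phi(X),\qquad|\Phi(X)|\le\bar\Phi(X),\qquad\sum_{X\ni0}\bar\Phi(X)\,e^{\kappa|X|/2}\le1 . \tag{S5}$$

The sum runs over connected clusters $X$ of contours, with total size $|X|$. The term $\Phi(X)$ is a combinatorial coefficient times the product of the weights. The majorant $\bar\Phi$ does not depend on the weights.

A contour *lies in* $\Lambda$ if it and its interior have distance greater than 1 from $\Lambda^c$. For translation-invariant weights, Eq. (S5) gives

$$\big|\log\Omega(\Lambda)-f|\Lambda|\big|\le|\partial\Lambda|,\qquad f=\sum_{X\ni0}\frac{\Phi(X)}{|\operatorname{supp}X|},\qquad|f|\le1 . \tag{S6}$$

Let $\Xi^q(\Lambda)$ be the total weight of the configurations with exterior state $q$ whose contours lie in $\Lambda$. If $\Lambda^c$ is connected, this is the unrestricted sum over all cells at distance greater than 2 from $\Lambda^c$. It then equals 1 at $V=0$. The first order in $V$ replaces a single brick, so that for large rectangles

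$$|\Lambda|^{-1}\partial_V\log\Xi^q(\Lambda)\big|_{0}\cdot V\;\longrightarrow\;D_qV:=\tfrac{bM}2\langle qq|V_1+V_2|qq\rangle . \tag{S7}$$

### D. The single-phase expansion

For $s\in[s_*,\infty]$, we instead expand around the bricks $\mathcal G_s$ and $\mathcal B$. We use only the labels $\mathsf z$ and $*$, now with $P^*=1-P^{\mathsf z}$. The defects are the perturbed cells and the cells labeled $*$.

Lemma 3 holds with the same proof, using Lemma 2(b). It also holds with extra maps $P^{\mathsf z}$ and with a position-dependent $V$. Now $\Xi^{\mathsf z}$ is directly a gas with weights $w$. Its free energy $f_\circ$ is analytic in $V$, and

$$f_\circ=D_{\mathsf z}V+O(\|V\|^2). \tag{S8}$$

**Lemma 4.** *Consider a network of $m$ slabs between two vectors of norm at most 1. Let a strip of $N$ blocks carry the homogeneous perturbed bricks, and let all other bricks be contractions. Its value has modulus at most*

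$$\exp[f_\circ Nm+C_*(N+m)],$$

*with $C_*$ absolute. If in every slab the bricks outside the strip contain a cone of norm at most $\lambda^M$, the bound gains a factor $\lambda^{Mm}$.*

*Proof.* Expand and insert labels only in the strip, and declare its boundary cells incorrect. They belong to a single contour $Y_0$. By Eq. (S6), the sum over all other contours has modulus at most $e^{f_\circ Nm+9|Y_0|}$.

Apply the proof of Lemma 3 to $Y_0$, without using the labels in the first and last columns. This gives $|w(Y_0)|\le e^{-\kappa|Y_0|+C'(N+m)}$, with $C'$ absolute. The additional cones are disjoint from the selected ones, so their norms multiply this bound. The sum over $Y_0$ converges. ∎

## III. The dynamical activity phase diagram

In this section, we prove Theorem 1. We first identify the stable phases of the two-phase contour model. We then relate them to the measurement record and locate the transition.

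### A. Stable phases

The argument follows Zahradník and Borgs–Imbrie [12]. We include it because we need analyticity in small complex neighborhoods of $V$.

Summing over the interiors of external contours writes $\Xi^q$ as a gas of $q$-contours with weights

$$\zeta_q(Y)=w(Y)\,\frac{\Xi^{\bar q}(\mathrm{Int}_{\bar q}Y)}{\Xi^q(\mathrm{Int}_{\bar q}Y)},$$

provided that the denominators do not vanish.

Define truncated weights $\hat\zeta_q$ recursively. Replace the denominator by the partition function of the truncated gas, and project the ratio radially onto the disc of radius $e^{30|Y|}$. These weights are continuous in $V$ and satisfy the hypothesis of Eq. (S5). Let $f_q(V)$ be their free energy, and set

$$f=\max_q\operatorname{Re}f_q,\qquad g_q=f-\operatorname{Re}f_q .$$

The phase $q$ is *stable* if $g_q=0$. A $q$-contour is *small* if $g_q^2|\mathrm{Int}\,Y|\le1$, and *large* otherwise.

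**Lemma 5.** *Fix $\|V\|\le r$, evaluate $f$ and $g_q$ at $V$, and put $h=\|V'-V\|/r$.*

*(i) If $h(|\Lambda|+1)\le1$, then $|\Xi^q(\Lambda;V')|\le e^{(f+h)|\Lambda|+2|\partial\Lambda|}$.*

*(ii) If $Y$ is small and $h(|\mathrm{Int}\,Y|+1)\le1$, then $\hat\zeta_q(Y;V')=\zeta_q(Y;V')$, and this weight is analytic in $V'$.*

*Proof.* Assume both claims for volumes below $N$. Let $|\Lambda|\le N$ and $h(|\Lambda|+1)\le1$. Let $\Omega^q(\Lambda)$ be the partition function restricted to small $q$-contours.

By (ii), a cluster of small contours in $\Lambda$ is analytic for $h\le1/(2|X|^2)$. The Schwarz lemma inside this ball, and the majorant outside it, give

$$|\Phi(X;V')-\Phi(X;V)|\le4|X|^2h\,\bar\Phi(X).$$

A cluster containing a large contour has $|X|>1/g_q$. By Eq. (S5), such clusters contribute at most $e^{-\kappa/(2g_q)}\le g_q/4$ per cell. Hence

$$\Big|\log|\Omega^q(\Lambda;V')|-\operatorname{Re}f_q\,|\Lambda|\Big|\le(h+g_q/4)|\Lambda|+|\partial\Lambda| . \tag{S9}$$

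For (i), fix the family $\mathcal Y$ of large external contours, and let $E$ be the part of $\Lambda$ exterior to them. The remaining external contours are small, as are all $q$-contours inside them. Thus

$$\Xi^q(\Lambda)=\sum_{\mathcal Y}\Omega^q(E)\prod_{Y\in\mathcal Y}w(Y)\,\Xi^{\mathsf a}(\mathrm{Int}_{\mathsf a}Y)\,\Xi^{\mathsf z}(\mathrm{Int}_{\mathsf z}Y).$$

Using Eq. (S9), the induction hypothesis and $|\partial E|\le|\partial\Lambda|+8\sum|Y|$, we obtain

$$|\Xi^q(\Lambda;V')|\le e^{(f+h)|\Lambda|+|\partial\Lambda|}\sum_{\mathcal Y}e^{-3g_q|E|/4}\prod_{Y\in\mathcal Y}e^{-(\kappa-25)|Y|}.$$

Let $\tilde\Omega$ be the gas of large $q$-contours with weights $e^{-(\kappa-34)|Y|}$. Its free energy obeys $0\le\tilde f\le\min(1,g_q/4)$. By Eq. (S6),

$$e^{-3g_q|E|/4}\le e^{-\tilde f|E|}\le e^{-\tilde f|\Lambda|}\prod_{Y\in\mathcal Y}e^{9|Y|}\,\tilde\Omega(\mathrm{Int}\,Y).$$

The sum over $\mathcal Y$ is therefore at most $e^{-\tilde f|\Lambda|}\tilde\Omega(\Lambda)\le e^{|\partial\Lambda|}$. This proves (i) for volume $N$.

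For (ii), let $Y$ be small with $|\mathrm{Int}\,Y|=N$, and put $\Lambda=\mathrm{Int}_{\bar q}Y$. All $q$-contours in $\Lambda$ are small, so $\Xi^q(\Lambda)=\Omega^q(\Lambda)\neq0$. We have $g_q|\Lambda|\le|Y|$ and $h|\Lambda|\le1$. By (i) and Eq. (S9), the ratio in $\zeta_q$ has modulus at most

$$e^{(2h+5g_q/4)|\Lambda|+3|\partial\Lambda|}\le e^{30|Y|}.$$

The truncation is therefore inactive. ∎

For a stable phase all contours are small, so $|\log\Xi^q(\Lambda)-f_q|\Lambda||\le|\partial\Lambda|$. At $V=0$, all ratios in $\zeta_q$ equal 1. Hence $f_{\mathsf a}(0)=f_{\mathsf z}(0)=0$, and both phases are stable there.

If $q$ is stable at $V$ and $\|V'\|\le r$, we further have

$$|f_q(V')-f_q(V)-D_q(V'-V)|\le C\,\eta\,\|V'-V\|,\qquad\eta=\max(\|V\|,\|V'\|). \tag{S10}$$

To prove this, note that each cluster is analytic within the radius $\varrho=r/(2|X|^2)$ of both $0$ and $V$.

- If $\eta\le\varrho/2$, Cauchy's estimate bounds its contribution to the left side by $C\bar\Phi\,\varrho^{-2}\eta\|V'-V\|$.
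- Otherwise, the increment and the linear term are each at most $2\bar\Phi\,\varrho^{-1}\|V'-V\|$. Since $1<2\eta/\varrho$, the same bound follows.

Summation with Eq. (S5) proves Eq. (S10). The summed linear term is identified by Eq. (S7).

### B. From contours to the measurement record

For small real $s$, we set

$$V_1=\tilde{\mathcal G}^0+e^{-s}\tilde{\mathcal G}^1-\mathcal G,\qquad V_2=\tilde{\mathcal B}-\mathcal B .$$

All maps preserve Hermiticity, so the weights and the $f_q$ are real.

Consider any trace-preserving circuit that agrees with the noisy one, including its initial state, on $L$ consecutive sites. By causality, outcomes farther than $2T+2$ from the ends have the same joint law as on the ring. Only $O(T^2)$ other outcomes occur on these sites. The generating function of their activity therefore equals $\mathcal Z_{L,T}\,e^{O(T^2)}$, for fixed $s$.

Let $\Lambda$ be a rectangle whose unrestricted cells cover $L\times T$. Since $P^{\mathsf a}$ is the completely depolarizing channel, $\Xi^{\mathsf a}(\Lambda)$ is a generating function of this kind. The quantity $\Xi^{\mathsf z}(\Lambda)$ is at most $2^L$ times one. Indeed, the vacuum is bounded by $2^L$ times the fully mixed state, and $P^{\mathsf z}$ is one branch of a measurement. Rounding $L$ and $T$ to whole cells costs $e^{O(L+T)}$. Thus

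$$\Xi^{\mathsf a}(\Lambda)=\mathcal Z_{L,T}\,e^{O(L+T^2)},\qquad 0\le\Xi^{\mathsf z}(\Lambda)\le\mathcal Z_{L,T}\,e^{O(L+T^2)}. \tag{S11}$$

Lemma 5(i) now bounds $\mathcal Z_{L,T}$ from above, and the stable phase bounds it from below. We conclude that

$$\theta=\max(\phi_{\mathsf a},\phi_{\mathsf z}),\qquad\phi_q=2f_q/(bM).$$

In the single-phase expansion, the second relation in Eq. (S11) still holds. The upper bound on $\mathcal Z_{L,T}$ follows from Lemma 4, with ideal bricks outside the strip. Hence $\theta=2f_\circ/(bM)$ there.

### C. Location and order of the transition

Put $a_0=\tfrac12\sin^2\gamma$. Trace preservation and the definition of $\nu$ give

$$\begin{aligned}\langle\mathsf{aa}|V_1+V_2|\mathsf{aa}\rangle&=(e^{-s}-1)\,(a_0+O(\epsilon)),\\ \langle\mathsf{zz}|V_1+V_2|\mathsf{zz}\rangle&=-\nu+(e^{-s}-1)\,O(\epsilon),\end{aligned}$$

where the $O(\epsilon)$ terms do not depend on $s$. Equation (S10), based at $V=0$, yields

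$$\phi_{\mathsf a}=-a_0s+O\big((\epsilon+|s|)^2\big),\qquad\phi_{\mathsf z}=-\nu+O\big((\epsilon+|s|)^2\big).$$

Choose $s_0$ small, and then $\epsilon_0\ll s_0$. The continuous function $\phi_{\mathsf a}-\phi_{\mathsf z}$ changes sign on $[-s_0,s_0]$. It therefore has a zero, which satisfies $s_c=\nu/a_0+O(\epsilon^2)$.

Both phases are stable at $s_c$. Equation (S10), based at this point, gives

$$\frac{\phi_{\mathsf a}(s)-\phi_{\mathsf a}(s_c)}{s-s_c}=-a_0+O(\epsilon+|s|),\qquad\frac{\phi_{\mathsf z}(s)-\phi_{\mathsf z}(s_c)}{s-s_c}=O(\epsilon+|s|).$$

The zero is thus unique, with $\theta=\phi_{\mathsf a}$ to its left and $\theta=\phi_{\mathsf z}$ to its right. The one-sided derivatives exist by convexity of $\theta$, and Eq. (3) follows.

At any other point, one phase dominates strictly. By continuity it remains stable in a complex neighborhood. Its cluster series converges uniformly there, so $\theta$ is analytic.

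For $s\ge s_0/2$, we use Sec. II D with $s_*=s_0/2$, decreasing $\epsilon_0$ if necessary. Small changes of $e^{-s}$ can be absorbed into $V$. Hence $\theta$ is analytic in $e^{-s}$ on this range, including at $s=\infty$.

At $s=0$, trace preservation gives $\Xi^{\mathsf a}=1$ and $0\le\Xi^{\mathsf z}\le1$ on every contour interior. No $\mathsf a$-contour is truncated, so $\phi_{\mathsf a}(0)=0=\theta(0)$. This shows that $s_c\ge0$.

If the vacuum is stationary and never produces the outcome 1, then $2^{-L}\le\mathcal Z_{L,T}\le1$ for $s\ge0$. In this case $\theta=0$ on $[0,\infty)$, which forces $s_c=0$.

### D. Order of limits for bit flips

Let $p>0$, and let $\mathcal T$ be one tilted time step. In this subsection, $C$ may depend on $p$ and $s$. We claim that

$$\mathcal T^2[\rho]\ge e^{-CL}\operatorname{Tr}(\rho)\,\mathbb 1\qquad\text{for all }\rho\ge0 .$$

The tilt costs at most $e^{-|s|}$ per brick. Moreover,

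$$\mathcal D=\cos\gamma\;\mathrm{id}+(1-\cos\gamma)(P^{\mathsf z}+P^1). \tag{S12}$$

At a cost $e^{-CL}$, we may therefore keep only branches with projective measurements and prescribed flips.

In the first step, keep the most likely outcome string. Choose flips that reset the even sites to 0 and map the most likely string on the odd sites to $1\ldots1$. In the second step, keep the outcome $1\ldots1$. Since $\langle1|_eu|0\rangle_e=-i\sin\omega\,n_{e-1}$, this prepares $|1\ldots1\rangle$ with weight at least $e^{-CL}\operatorname{Tr}\rho$. The flips of the second step commute with the remaining $\sigma^x$ rotations, and they turn this state into an operator bounded below by $p^L\mathbb 1$. This proves the claim.

Together with $\rho\le\operatorname{Tr}(\rho)\mathbb 1$, the claim shows that $\log\mathcal Z_{L,T}$ is additive in $T$ up to $O(L)$. Hence $(2/LT)\log\mathcal Z_{L,T}$ lies within $O(1/T)$ of its $T\to\infty$ limit, uniformly in $L$. The order of limits is immaterial, which completes the proof of Theorem 1.

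## IV. Statistics of inactive clusters

Finally, we prove Theorem 2. We use the single-phase expansion around $\mathcal G_\infty=\mathcal G^0$. Section III and Eq. (S8) give

$$\alpha:=-\theta(\infty)=-\frac{2f_\circ}{bM}=2p+O(p^2).$$

The fully mixed state is stationary under bit flips. We may therefore place the cluster on the sites $2,4,\ldots,2\ell$ and the steps $1,\ldots,\tau$.

### A. Upper bound on the free energy

We bound $p_{\ell\times\tau}$ from below by keeping a subset of branches. Start with the sites $0,\ldots,2\ell+2$ in the vacuum, which has weight $2^{-(2\ell+3)}$.

The two end sites act as walls. They lie outside the cluster, so their outcomes are summed over. By Eq. (S12), we can keep in every step the branch in which both are projected onto $|0\rangle$ and are not flipped. This costs a factor $(1-\cos\gamma)^2(1-p)^2$ per step.

The walls decouple the strip between them from the rest of the ring. The rest only experiences the Kraus operator $\mathrm{diag}(1,\cos\omega)$ on site $-1$. This reduces its trace by at most a factor $\cos^2\omega$ per step. Hence

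$$p_{\ell\times\tau}\ge e^{-C(\ell+\tau)}\,W,$$

where $W$ is the weight for the isolated strip to return only zeros and to end in the vacuum.

The quantity $W$ is a network of the single-phase type. It has boundary vectors $\mathsf z$, extra maps $P^{\mathsf z}$ at the walls, and noise only inside the strip. An incomplete last slab can be padded with unperturbed bricks. Equation (S5) applies, and all clusters away from the boundary have their homogeneous weights. Thus

$$\log W=-\alpha\ell\tau+O(\ell+\tau),$$

uniformly in $p\le p_0$. This proves the upper bound in Eq. (4).

### B. Lower bound on the free energy

Apply $P^{\mathsf a}$ to the site $j_0=-2\tau-4$ at the end of every step. This site is outside the backward light cone of the cluster, so $p_{\ell\times\tau}$ does not change. The probability is a network of contractions between boundary vectors $\mathsf a$.

Two small factors are available. In the first layer, each of the $\ell$ conditioned bricks reduces the norm by

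$$\|\mathcal G^0[\mathsf{aa}]\|=\big[(1+\cos^4\gamma)/2\big]^{1/2}<1 .$$

In each later slab, Lemma 2(c) with $I=[j_0,2]$ provides a cone of norm at most $\lambda^M$. With $M=3$, these factors already give

$$F_{\ell\times\tau}\ge c(\ell+\tau)\qquad\text{for all }\ell,\tau\ge1 . \tag{S13}$$

To include the area term, take $M$ large and apply Lemma 4 to the steps after the first. The strip consists of the blocks inside the cluster at distance at least $b$ from its left end, so it does not meet these cones. It has $N=2\ell/b-O(1)$ blocks and $m=\tau/M-O(1)$ slabs. Since $|f_\circ|\le1$, we obtain

$$\log p_{\ell\times\tau}\le-\alpha\ell\tau-c\ell-cMm+C'(N+m+1),$$

with $C'$ absolute and $c$ independent of $M$.

Fix $M$ so large that $C'(N+m)$ is at most half of $c\ell+cMm$. Then

$$F_{\ell\times\tau}-\alpha\ell\tau\ge\tfrac c4(\ell+\tau)$$

whenever $\min(\ell,\tau)$ exceeds a constant $\ell_0$ that does not depend on $p$.

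If instead $\min(\ell,\tau)\le\ell_0$, then $\alpha\ell\tau\le Cp\,\ell_0(\ell+\tau)$. For sufficiently small $p_0$, Eq. (S13) gives the same conclusion. This proves the lower bound in Eq. (4) and completes the proof of Theorem 2. ∎
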